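\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\PC}{PC}
\newcommand{\dimH}{\dim_{\rm H}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\bR}{\mathbb R}
\newcommand{\sph}{\overline{\mathbb C}}
\newcommand{\lchi}{\underline\chi}
\newcommand{\uchi}{\overline\chi}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Lyapunov spectrum by counting loops]{The Lyapunov spectrum of a rational map by counting loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Gelfert, Przytycki and Rams on the dimension of the level sets of the Lyapunov exponent of a rational map. Both dimension bounds come from counting the inverse branches that map one fixed disc into itself.
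\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a rational map $f\colon\sph\to\sph$ of degree at least $2$, with Julia set $J$ and set of critical points $\Crit$. Distances and derivatives refer to the metric of the unit sphere. For $x\in J$ put
\[
\lchi(x)=\liminf_{n\to\infty}\frac1n\log|(f^n)'(x)|,\qquad
\uchi(x)=\limsup_{n\to\infty}\frac1n\log|(f^n)'(x)|,
\]
and write $\chi(x)$ for these numbers when they agree. This paper is about the Hausdorff dimension of the sets
\[
\cL(\alpha,\beta)=\{x\in J\colon \lchi(x)=\alpha,\ \uchi(x)=\beta\},
\qquad \cL(\alpha)=\cL(\alpha,\alpha).
\]

Questions of this kind begin with Besicovitch~\cite{Bes} and, in dynamics, with Collet, Lebowitz and Porzio~\cite{CLP}. The Lyapunov spectrum of a conformal expanding repeller was computed in~\cite{BPS,Wei}, and parabolic interval maps were treated in~\cite{GR}. Gelfert, Przytycki and Rams~\cite{GPR} settled the case of non-exceptional rational maps. Their scheme was later adapted to exceptional maps~\cite{GPRR} and to multimodal maps~\cite{GPR2}; see also the survey~\cite{Prz18}.

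The answer is expressed through the pressure. Let $\cM$ be the set of $f$-invariant Borel probability measures on $J$. For $\mu\in\cM$ let $h_\mu$ be the entropy and $\chi(\mu)=\int\log|f'|\,d\mu$. Define
\[
P(t)=\sup_{\mu\in\cM}\big(h_\mu-t\chi(\mu)\big),\qquad
\alpha^-=\inf_{\mu\in\cM}\chi(\mu),\qquad
\alpha^+=\sup_{\mu\in\cM}\chi(\mu),
\]
\[
H(q)=\inf_{t\in\bR}\big(P(t)+tq\big),\qquad
F(q)=\frac{H(q)}q\quad(q>0),\qquad F(0)=\lim_{q\to0+}F(q).
\]
We give a new proof of the two main results of~\cite{GPR}. The first is the following.

\begin{theorem}\label{t1}
Suppose that $J\cap\Crit=\varnothing$. If $\alpha^-\le\alpha\le\beta\le\alpha^+$ and $\beta>0$, then
\[
\dimH\cL(\alpha,\beta)=\min\{F(\alpha),F(\beta)\}.
\]
If $J$ contains a parabolic point, then $\dimH\cL(0)=\dimH J=F(0)$. Every $x\in J$ satisfies $\alpha^-\le\lchi(x)\le\uchi(x)\le\alpha^+$.
\end{theorem}

When critical points are allowed in $J$, one assumes that
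\begin{equation}\tag{NE}\label{NE}
\text{no finite nonempty set }\Sigma\subset J\text{ satisfies }f^{-1}(\Sigma)\setminus\Crit=\Sigma.
\end{equation}
Equivalently, $f$ is non-exceptional in the sense of~\cite{MS}, or its exceptional set misses $J$. Points of $J$ have infinite backward orbits, so \eqref{NE} holds under the hypothesis of Theorem~\ref{t1}.

\begin{theorem}\label{t2}
Suppose that $f$ satisfies \eqref{NE}.
\begin{itemize}
\item[(a)] If $0<\alpha\le\beta\le\alpha^+$, then
\[
\min\{F(\alpha),F(\beta)\}\le\dimH\cL(\alpha,\beta)\le\max\Big\{0,\max_{\alpha\le q\le\beta}F(q)\Big\}.
\]
\item[(b)] $\dimH\cL(\alpha)=F(\alpha)$ for $\alpha\in[\alpha^-,\alpha^+]\setminus\{0\}$, and $\dimH\cL(0)\ge F(0)$.
\item[(c)] No $x\in J$ has $-\infty<\chi(x)<\alpha^-$, and none has $\uchi(x)>\alpha^+$.
\item[(d)] $\dimH\{x\in J\colon 0<\uchi(x)<\alpha^-\}=0$.
\end{itemize}
\end{theorem}

Our convention is $\dimH\varnothing=0$. The $0$ in (a) matters only if $\beta<\alpha^-$, when $F=-\infty$ on $[\alpha,\beta]$. It is left out in the introduction of~\cite{GPR}, but the bound is proved in this form in \cite[Section~4.2]{GPR} and restated in this form in~\cite{GPR2}. We do not pursue the finer estimates for irregular points in~\cite{GPR2}.

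In~\cite{GPR} the two inequalities have separate proofs. The upper bound uses conformal measures, a telescope lemma and a count of critical pullbacks. The lower bound uses Pesin--Katok theory, the equality of pressures from~\cite{PRS04}, bridges between hyperbolic sets, and a measure assembled from equilibrium states. We need none of these tools.

Instead we fix a small disc meeting $J$ and count \emph{loops}, the inverse branches of iterates of $f$ that map this disc well inside itself. A closing lemma turns a piece of orbit into a loop of almost the same length and derivative, and this loop locates the initial point of the orbit. So a bound on the number of loops bounds the dimension from above. Applied to the typical points of an ergodic measure, the same statement and Ma\~n\'e's dimension formula force loops to be plentiful. Since loops can be composed freely, the lower bound follows.

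Several of the ideas are borrowed. Continuing an inverse branch along a path that avoids the critical values is Przytycki's device, and Lemma~\ref{path} is a version of \cite[Lemma~3.1]{Prz99}, proved here by averaging. The device was used to produce periodic orbits in~\cite{PRS03} and \cite[Section~3]{GPR}, and repellers were built from preimages of a base point in~\cite{PRS04}. What we add is that the continued branch still lands next to the original point, so that one construction gives both covers and Cantor sets. Proposition~\ref{bad} is the analogue of the result on non-conical points in \cite[Section~4.2]{GPR}, with a different proof. Lemma~\ref{dist} is a standard estimate in the style of~\cite{BC}, and Lemma~\ref{reduce} has a close relative in \cite[Section~3]{GPRR}. Obtaining concavity of a counting function by concatenation is the method of Ruelle and Lanford~\cite{Lan}. The last step is a Moran construction, a simple case of those in~\cite{GR,GPR}.

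Section~\ref{s:tools} introduces loops and proves the closing lemma. Section~\ref{s:compl} shows which exponents can occur. The upper bounds are proved in Section~\ref{s:up} and the lower bounds in Section~\ref{s:low}.

\section{Tools}\label{s:tools}

We assume \eqref{NE} throughout. We write $x_k=f^k(x)$ and $\PC=\bigcup_{k\ge1}f^k(\Crit)$. The letters $C$ and $c$ stand for positive constants that may change from line to line. They depend only on $f$ and on the choices made in Section~\ref{s:loops}.

\subsection{Pressure}\label{s:pressure}

Besides Koebe's theorems and elementary facts about Julia sets~\cite{Mil}, we quote four results.
\begin{itemize}
\item[(E1)] $\chi(\mu)\ge0$ for every $\mu\in\cM$ (Przytycki~\cite{Prz93}).
\item[(E2)] $h_\mu\le2\chi(\mu)$ for every $\mu\in\cM$ (Ruelle's inequality~\cite{Rue}, given (E1)).
\item[(E3)] If $\mu\in\cM$ is ergodic and $h_\mu>0$, then every Borel set of full measure has Hausdorff dimension at least $h_\mu/\chi(\mu)$ (Ma\~n\'e~\cite{Man}).
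\item[(E4)] If $J$ contains a parabolic point and no critical point, then $\dimH J$ is the smallest zero of $P$ (Denker and Urba\'nski~\cite{DU}).
\end{itemize}
The last one serves only to identify $\dimH J$ in Theorem~\ref{t1}, for which \cite{GPR} also quotes this formula.

The difference $P(t)-\max\{-t\alpha^-,-t\alpha^+\}$ is nonnegative and bounded. Hence $H\ge0$ on $[\alpha^-,\alpha^+]$ and $H=-\infty$ elsewhere. Repelling cycles give $\alpha^+>0$, and (E2) gives $P(2)\le0$, so $F\le2$. If $\alpha^->0$, then $F(0)=-\infty$. If $\alpha^-=0$, then $P\ge0$, so $F(q)=\inf_t(P(t)/q+t)$ is nonincreasing and $F(0)$ is its supremum.

\subsection{Distortion and good exponents}

Put $\delta(y)=\min\{1,d(y,\Crit)\}$, so that $|f'|\le C\delta$. Put $a_n(x)=|(f^n)'(x)|$ and, if the orbit of $x$ avoids $\Crit$,
\[
R_n(x)=\min_{0\le k<n}\frac{\delta(x_k)}{a_k(x)}.
\]
Taking $k=0$ and $k=n-1$ shows that
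\begin{equation}\label{Rbound}
R_n\le1,\qquad a_nR_n\le C.
\end{equation}

\begin{lemma}\label{dist}
There is $c_0>0$ with the following property. Suppose that $r\sum_{k<n}a_k(x)/\delta(x_k)\le c_0$, which is the case if $r\le c_0R_n(x)/n$. Then $f^n$ is injective on the closed ball $\overline B(x,r)$, and for $y$ in this ball
\[
\tfrac12a_n(x)\,d(x,y)\le d(x_n,y_n)\le2a_n(x)\,d(x,y).
\]
Moreover $f^n(B(x,r))\supset B(x_n,a_n(x)r/2)$.
\end{lemma}

\begin{proof}
Near each point, $f$ is a power map in suitable holomorphic charts. Hence, for every $w\notin\Crit$, it is injective on $B(w,c\delta(w))$, and for $w'\ne w$ in this ball
\begin{equation}\label{onestep}
\Big|\log\frac{d(f(w),f(w'))}{|f'(w)|\,d(w,w')}\Big|\le C\,\frac{d(w,w')}{\delta(w)}.
\end{equation}
Let $j\le n$ and suppose that $d(x_k,y_k)\le2a_k(x)d(x,y)$ for all $k<j$. Then $\sum_{k<j}d(x_k,y_k)/\delta(x_k)\le2c_0$. If $c_0$ is small, each of these $y_k$ lies in $B(x_k,c\delta(x_k))$, and summing \eqref{onestep} gives both inequalities at time $j$. Induction proves the inequalities and the injectivity. The last claim holds because $f^n$ is open and maps $\partial B(x,r)$ outside $B(x_n,a_n(x)r/2)$.
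\end{proof}

We call $q\in\bR$ a \emph{good exponent} of $x\in J$ if the orbit of $x$ avoids $\Crit$ and, along some sequence of times $n\to\infty$,
\[
\frac1n\log a_n(x)\to q\qquad\text{and}\qquad\frac1n\log\big(a_n(x)R_n(x)\big)\to0.
\]
At such times a ball of subexponentially small radius about $x_n$ pulls back univalently to $x$. Every good exponent of $x$ lies in $[\lchi(x),\uchi(x)]$.

\subsection{Loops}\label{s:loops}

A M\"obius conjugacy changes none of the quantities in the theorems, so we may assume that some cycle $Q$ contains both $0$ and $\infty$. If $g$ is univalent on $B(y,\rho)$ and omits $Q$, then
\begin{equation}\label{koebe}
\big|\nabla\log|g'|\big|(y)\le C/\rho.
\end{equation}
Indeed, in a Euclidean coordinate centred at $y$ the left side is at most a constant times $|g''/g'|+|g'/g|$, and Koebe's theorems bound both terms by $C/\rho$. In particular $g$ has uniformly bounded distortion on $B(y,\rho/2)$.

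Only finitely many periodic points lie in $\PC\cup Q$. Fix a repelling periodic point $z$ outside this set, of period $b$, and let $\sigma$ be the local inverse of $f^b$ that fixes $z$. Take $r_0$ so small that $\sigma$ is a strict contraction on $D'=B(z,2r_0)$ and $D'\cap Q=\varnothing$. Put $D=B(z,r_0)$.

A \emph{loop of length $n\ge1$} is a holomorphic map $g\colon D'\to D$ with $f^n\circ g=\mathrm{id}$. A composition of loops is a loop, and distinct loops of equal length have disjoint images. By Koebe's quarter theorem, every loop satisfies
\begin{equation}\label{quarter}
g(D')\supset B\big(g(y),c|g'(y)|\big)\qquad\text{for }y\in D.
\end{equation}

Choose $w\in D\setminus\{z\}$ and $m\ge1$ with $f^{bm}(w)=z$. As $z\notin\PC$, there is a local inverse $\xi$ of $f^{bm}$ with $\xi(z)=w$. For a large $l$, the maps $\ell_0=\sigma^{m+l}$ and $\ell_1=\xi\circ\sigma^l$ are distinct loops of the same length $p$, and
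\[
\ell_0(z)=z,\qquad |\ell_0'|\le\tfrac12,\quad|\ell_1'|\le\tfrac12\quad\text{on }D'.
\]
We fix these two loops.

Let $G_1,G_2,\dots$ be nonempty families of loops, each of constant length. For fixed $k$, the sets $g_1\circ\dots\circ g_k(D')$ with $g_i\in G_i$ are pairwise disjoint. By the Schwarz lemma, as $k\to\infty$ they shrink to a point $\Pi(g_1,g_2,\dots)$. This point is a limit of preimages of $z$, so it lies in $J$. The map $\Pi$ embeds $\prod_iG_i$ in $J$.

A loop $g$ of length $n$ is a \emph{$(q,\eps)$-loop} if
\[
\big|\log|g'|+nq\big|\le\eps n\quad\text{on }D'.
\]
Let $N_n(q,\eps)$ be the number of such loops. The central object of the proof is
\[
\cA=\big\{(q,h)\in\bR^2\colon\text{for each }\eps>0\text{ there is }n\text{ with }N_n(q,\eps)\ge e^{n(h-\eps)}\big\}.
\]

\begin{lemma}\label{convex}
The set $\cA$ is closed and convex, and it is stable under decreasing $h$. If $(q,h)\in\cA$, then $h\le H(q)$; in particular $q\in[\alpha^-,\alpha^+]$.
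\end{lemma}

\begin{proof}
Closedness and stability are immediate from the definition. Let $G$ and $\widetilde G$ be families of loops, of lengths $n$ and $\tilde n$, that witness $(q,h)\in\cA$ and $(\tilde q,\tilde h)\in\cA$ for a given $\eps$. Composing $\tilde n$ loops from $G$ with $n$ loops from $\widetilde G$ gives at least $e^{n\tilde n(h+\tilde h-2\eps)}$ distinct $(\frac{q+\tilde q}2,\eps)$-loops of length $2n\tilde n$. So $\cA$ contains midpoints and, being closed, is convex.

On $\Pi(G^{\mathbb N})$ the map $f^n$ is conjugate to a full shift. Averaging the uniform Bernoulli measure over $n$ iterates of $f$ gives $\mu\in\cM$ with $h_\mu=\frac1n\log\#G\ge h-\eps$ and $|\chi(\mu)-q|\le\eps$. Letting $\eps\to0$ we get $h-tq\le P(t)$ for all $t$.
\end{proof}

\subsection{Closing a piece of orbit}

We start with a geometric lemma.

\begin{lemma}\label{path}
Let $S\subset\sph$ be finite and nonempty, and let $0<r,\tau\le\frac12$. Any two points $y,y^*$ at distance at least $r$ from $S$ are joined by a path $\gamma$ of length at most $2\pi$ such that
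\[
\int_\gamma\frac{ds}{d(\cdot,S)}\le C\Big(\frac1\tau\log\frac1r+\tau\,\#S\Big).
\]
\end{lemma}

\begin{proof}
Choose a point $w$ uniformly at random on the sphere, and let $\gamma$ follow shortest geodesics from $y$ to $w$ and from $w$ to $y^*$. By symmetry it suffices to bound the mean of the integral over the first arc. Write $s=d(u,y)$ and let $dA$ be the area element. In polar coordinates about $y$ this mean equals
\[
\frac1{4\pi}\int\frac{\cot(s/2)}{d(u,S)}\,dA(u)\le\frac1{2\pi}\int\frac{dA(u)}{s\,d(u,S)}.
\]
We split the last integral into three parts. Where $s<r/2$ we have $d(u,S)\ge r/2$, and the contribution is at most $C$. Where $s\ge r/2$ and $d(u,S)\ge\tau s$, it is at most
\[
\frac1\tau\int_{s\ge r/2}\frac{dA}{s^2}\le\frac C\tau\log\frac1r.
\]
For any other $u$, the nearest point $v\in S$ satisfies $d(u,v)<\tau s$, and hence $\frac12d(y,v)\le s\le2d(y,v)$. So each $v\in S$ contributes at most
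\[
\frac2{d(y,v)}\int_{B(v,2\tau d(y,v))}\frac{dA(u)}{d(u,v)}\le C\tau.\qedhere
\]
\end{proof}

\begin{proposition}[Closing lemma]\label{closing}
For each $\eta>0$ there is $\eps>0$ such that for every large $n$ there are integers $n'\in[n,(1+\eta)n]$ and $m\ge0$ with the following property. If $x\in D\cap J$ and $a_n(x)R_n(x)\ge e^{-\eps n}$, then some loop $g$ of length $n'$ satisfies
\[
\big|\log|g'|+\log a_n(x)\big|\le\eta n\quad\text{on }D',\qquad
d\big(x,f^m(g(z))\big)\le\frac{e^{\eta n}}{a_n(x)}.
\]
\end{proposition}

\begin{proof}
Let $\theta>0$ be small; the constants $C$ will not depend on it. Let $n$ be large in terms of $\theta$, and put
\[
\eps=\theta^4,\quad r=e^{-3\eps n},\quad j=\lceil\theta n\rceil,\quad N=n+jp,\quad
S=Q\cup\bigcup_{i=1}^Nf^i(\Crit).
\]
Then $\#S\le Cn$. Inverse branches of $f^N$ can be continued along any path in $\sph\setminus S$, and there they omit $Q$.

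\emph{The initial branch.} By Lemma~\ref{dist}, $f^n$ has an inverse branch $\phi$ on $B(x_n,e^{-2\eps n})$ with $\phi(x_n)=x$ and with values in $B(x,c_0/n)\subset D'$. Then $\psi=\ell_0^j\circ\phi$ is an inverse branch of $f^N$. Its value $\psi(x_n)=\ell_0^j(x)$ lies within $2^{-j}r_0$ of $z$, and $\lambda=|\psi'(x_n)|$ satisfies
\begin{equation}\label{lambda}
\frac{e^{-C\theta n}}{a_n(x)}\le\lambda\le\frac{2^{-\theta n}}{a_n(x)}\le2^{-\theta n}e^{\eps n}.
\end{equation}
The last inequality uses $R_n\le1$. Comparing areas, we find a point $y$ in $B(x_n,\frac12e^{-2\eps n})$ with $d(y,S)\ge r$.

\emph{The target.} Let $k$ be the least integer with $2^k>\#S$. The $2^k$ compositions of $k$ loops from $\{\ell_0,\ell_1\}$ have disjoint images, so one of them, $\ell$, satisfies $\ell(D')\cap S=\varnothing$. Since $k\le C\log n$, we have $n^{-C}\le|\ell'|\le1$. By \eqref{quarter}, the point $y^*=\ell(z)$ satisfies $d(y^*,S)\ge r$.

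\emph{Continuation.} Lemma~\ref{path} with $\tau=\theta^2$ gives a path $\gamma$ from $y$ to $y^*$ with $\int_\gamma ds/d(\cdot,S)\le C\theta^2n$. Follow $\psi$ along the segment from $x_n$ to $y$, continue it along $\gamma$, and extend it over the simply connected set $\ell(D')$. Call the result $\tilde\psi$ and put
\[
g=\tilde\psi\circ\ell\circ\ell_0,\qquad n'=N+(k+1)p,\qquad m=jp.
\]
By \eqref{koebe}, the derivative of the continued branch stays within a factor $e^{C\theta^2n}$ of $\lambda$ all the way from $x_n$ to $y^*$. Also by \eqref{koebe}, $\tilde\psi\circ\ell$ has bounded distortion on $D\supset\ell_0(D')$. As the paths involved have bounded length, we obtain
\begin{equation}\label{landing}
\big|\log|g'|-\log\lambda\big|\le C\theta^2n\quad\text{on }D',\qquad
g(D')\subset B\big(\ell_0^j(x),\lambda e^{C\theta^2n}\big).
\end{equation}

For small $\theta$, the radius in \eqref{landing} tends to $0$ as $n\to\infty$, uniformly in $x$, by \eqref{lambda}. So $g(D')\subset D$, and $g$ is a loop of length $n'\le n+C\theta n$. The map $f^m$ is $e^{C\theta n}$-Lipschitz and sends $\ell_0^j(x)$ to $x$. Thus \eqref{lambda} and \eqref{landing} give both estimates with $C\theta$ in place of $\eta$. The integers $n'$ and $m$ do not depend on $x$.
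\end{proof}

\section{Completeness of the spectrum}\label{s:compl}

The first lemma lets us work inside $D$. It is the only place where \eqref{NE} is used.

\begin{lemma}\label{reduce}
Let $X\subset J$ be defined by conditions on $\lchi$ and $\uchi$ alone, and suppose that $\uchi>-\infty$ on $X$. If $X$ is nonempty, so is $X\cap D$. Moreover $\dimH X=\dimH(X\cap D)$.
\end{lemma}

\begin{proof}
A point of $X\setminus\PC$ has an iterated preimage in $D$, and this preimage has the same exponents. Hence
\[
X\subset\PC\cup\bigcup_{k\ge0}f^k(X\cap D).
\]
Since $\PC$ is countable, it remains to show that $X\setminus\PC\ne\varnothing$ whenever $X\neq\varnothing$.

Take $x\in X$, with forward orbit $O$. Let $\Omega$ consist of the points whose forward orbits meet $O$ and avoid $\Crit$. Then $O\subset\Omega\subset X$ and $f^{-1}(\Omega)\setminus\Crit=\Omega$, so $\Omega$ is infinite by \eqref{NE}. A critical orbit that meets $\Omega$ eventually joins $O$, so only finitely many points of $\Omega\setminus O$ lie in $\PC$. It therefore suffices to see that $\Omega\setminus O$ is infinite.

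This is clear if $O$ is finite. If $O$ is infinite, then each $x_k$ with $k\ge1$ has a preimage other than the non-critical point $x_{k-1}$. These preimages are distinct and lie outside $O$. All but finitely many of them are non-critical, and so belong to $\Omega$.
\end{proof}

\begin{lemma}\label{uniform}
We have $\limsup_n\frac1n\log\max_Ja_n\le\alpha^+$. If $J\cap\Crit=\varnothing$, then also $\liminf_n\frac1n\log\min_Ja_n\ge\alpha^-$.
\end{lemma}

\begin{proof}
The number $\frac1n\log a_n(x)$ is the integral of $\log|f'|$ against the uniform distribution on $x_0,\dots,x_{n-1}$. As $n\to\infty$, with $x\in J$ allowed to depend on $n$, every weak$^*$ limit of these distributions lies in $\cM$. The function $\log|f'|$ is upper semicontinuous on $J$, and it is continuous there if $J\cap\Crit=\varnothing$. Both claims follow.
\end{proof}

\begin{lemma}\label{regular}
If $x\in J$ has a finite exponent $q=\chi(x)$, then $q$ is a good exponent of $x$.
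\end{lemma}

\begin{proof}
We have $\log|f'(x_k)|=\log a_{k+1}(x)-\log a_k(x)=o(k)$. Since $c|f'|\le\delta\le1$, it follows that $\delta(x_k)/a_k(x)=e^{-qk+o(k)}$. If $q<0$, Lemma~\ref{dist} applies with one radius $r$ for all $n$. Then the diameter of $f^n(B(x,r))$ tends to $0$, which is impossible for $x\in J$. So $q\ge0$ and $R_n(x)=e^{-qn+o(n)}$.
\end{proof}

\begin{proposition}\label{occur}
Suppose that $q$ is a good exponent of a point of $D\cap J$, or that $q=\chi(x)$ is finite for some $x\in J$. Then $(q,0)\in\cA$, and hence $q\in[\alpha^-,\alpha^+]$.
\end{proposition}

\begin{proof}
Lemmas~\ref{reduce} and~\ref{regular} reduce the second case to the first. In the first case, given $\eta>0$, there are arbitrarily large $n$ for which Proposition~\ref{closing} applies and $|\log a_n(x)-nq|\le\eta n$. The loop it provides is a $(q,(2+|q|)\eta)$-loop. So $(q,0)\in\cA$, and Lemma~\ref{convex} gives the rest.
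\end{proof}

\section{Upper bounds for the dimension}\label{s:up}

The following covering argument underlies all the remaining estimates.

\begin{proposition}\label{cover}
Let $s\ge0$ and $I\subset(0,\infty)$, and suppose that $(q,sq)\notin\cA$ for every $q\in I$. Then the points of $D\cap J$ that have a good exponent in $I$ form a set of Hausdorff dimension at most $s$.
\end{proposition}

\begin{proof}
Fix $q\in I$. There is $\kappa>0$ such that $N_n(q,\kappa)<e^{n(sq-\kappa)}$ for all $n$. Choose $0<\eta<q/2$ with $(1+s)(2+q)\eta<\kappa$.

Let $x\in D\cap J$ have a good exponent in $(q-\eta,q+\eta)$. For infinitely many $n$, Proposition~\ref{closing} applies to $x$ and $|\log a_n(x)-nq|\le\eta n$. It then gives a $(q,\kappa)$-loop $g$ of length $n'$ such that $x$ lies in the closed ball of radius $e^{-n(q-2\eta)}$ about $f^m(g(z))$. Since $n'$ and $m$ depend only on $n$ and $\eta$, for each $n$ there are at most $N_{n'}(q,\kappa)\le e^{n(1+\eta)sq-n\kappa}$ such balls. The sum of the $s$-th powers of their radii is at most
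\[
e^{-n(\kappa-s(2+q)\eta)},
\]
which is summable in $n$. So these points $x$ form a set of dimension at most $s$. Countably many of the intervals $(q-\eta,q+\eta)$ cover $I$.
\end{proof}

By Lemma~\ref{convex}, the hypothesis holds whenever $s\ge0$ and $s>F(q)$ for all $q\in I$.

\subsection{No critical points in $J$}

\begin{corollary}\label{up1}
Suppose that $J\cap\Crit=\varnothing$, that $\alpha^-\le\alpha\le\beta\le\alpha^+$ and that $\beta>0$. Then $\dimH\cL(\alpha,\beta)\le\min\{F(\alpha),F(\beta)\}$.
\end{corollary}

\begin{proof}
Here $\delta\ge c$ on $J$. By Lemma~\ref{uniform} and (E1), every $x\in J$ satisfies
\[
a_n(x)R_n(x)\ge c\min_{k<n}a_{n-k}(x_k)\ge e^{-o(n)}.
\]
In view of \eqref{Rbound}, every limit point of $\frac1n\log a_n(x)$ is therefore a good exponent of $x$. Consecutive terms of this sequence differ by $o(1)$, so for $x\in\cL(\alpha,\beta)$ its limit points fill $[\alpha,\beta]$. Lemma~\ref{reduce} and Proposition~\ref{cover} with $I=\{q\}$ give $\dimH\cL(\alpha,\beta)\le F(q)$ for each positive $q\in[\alpha,\beta]$. Take $q=\beta$ and $q=\alpha$, or let $q\to0$ if $\alpha=0$.
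\end{proof}

\subsection{The general case}

Now a point may have no good exponent. We show that the orbit of such a point is determined by a few very close visits to $\Crit$.

\begin{proposition}\label{bad}
The points $x\in J$ that have $\uchi(x)>0$ and no good exponent form a set of Hausdorff dimension zero.
\end{proposition}

\begin{proof}
Let $x$ be such a point. If $\frac1n\log(a_nR_n)\to0$ along a subsequence, then $\frac1n\log a_n$ is bounded along it by \eqref{Rbound}, and $x$ has a good exponent. Hence there are a rational $\eps>0$ and an integer $m\ge1$ such that $x$ belongs, for infinitely many $n$, to
\[
Y_n=\big\{x\in J\colon a_n(x)\ge e^{\eps n},\ \ 0<a_k(x)R_k(x)\le e^{-\eps k}\text{ for all }k\ge m\big\}.
\]
Fix $\eps$ and $m$. It suffices to cover $Y_n$ by $e^{o(n)}$ sets of diameter at most $Ce^{-\eps n}$.

For $x\in Y_n$, the inequalities $a_n(x)\ge1$ and $|f'|\le C\delta$ give
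\begin{equation}\label{budget}
\sum_{k<n}\log\frac1{\delta(x_k)}\le Cn.
\end{equation}
Call a time $k<n$ \emph{marked} for $x$ if $k=0$ or $R_{k+1}(x)<R_k(x)$. At a marked time $R_{k+1}(x)=\delta(x_k)/a_k(x)$. If also $k\ge m$, then $\delta(x_k)<a_k(x)R_k(x)\le e^{-\eps k}$. By \eqref{budget} the marked times $k\ge m$ sum to at most $Cn/\eps$, so there are only $O(\sqrt n)$ marked times.

Again by \eqref{budget}, the points $x_0,\dots,x_{n-1}$ lie in $\{\delta\ge e^{-Cn}\}$. This set meets $O(n)$ of the shells $\{2^{-i-1}<\delta\le2^{-i}\}$. Cut each of these into $O(n^4)$ cells of diameter at most $2^{-i-1}n^{-2}$. The \emph{code} of $x$ lists the marked times $k$, each with the cell that contains $x_k$. There are $e^{O(\sqrt n\log n)}$ possible codes.

Suppose that $x,y\in Y_n$ have the same code and that $n\ge2/c_0$. We claim that
\[
d(x,y)\le2n^{-2}R_k(x)\qquad\text{for }1\le k\le n.
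\]
For $k=1$ this holds because $x$ and $y$ share a cell. Assume it for some $k<n$. If $k$ is not marked, then $R_{k+1}(x)=R_k(x)$ and there is nothing to prove. If $k$ is marked, then $x_k$ and $y_k$ share a cell. Lemma~\ref{dist} applies at time $k$, by the inductive hypothesis, and gives
\[
d(x,y)\le\frac{2\,d(x_k,y_k)}{a_k(x)}\le\frac{2\,\delta(x_k)}{n^2a_k(x)}=2n^{-2}R_{k+1}(x).
\]
This proves the claim. Finally $R_n(x)\le C/a_n(x)\le Ce^{-\eps n}$, so the points with a given code form a set of diameter at most $Ce^{-\eps n}$.
\end{proof}

\begin{corollary}\label{up2}
The upper bound in Theorem~\ref{t2}(a) holds, and so does Theorem~\ref{t2}(d).
\end{corollary}

\begin{proof}
By Lemma~\ref{reduce} and Proposition~\ref{bad}, we need only consider points of $D$ that have a good exponent. For points of $\cL(\alpha,\beta)$ this exponent lies in $I=[\alpha,\beta]$, and Proposition~\ref{cover} gives the bound. By Proposition~\ref{occur}, no such point has $\uchi<\alpha^-$.
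\end{proof}

\section{Lower bounds for the dimension}\label{s:low}

\subsection{The number of loops}

Read in reverse, Proposition~\ref{cover} shows that the inequality in Lemma~\ref{convex} is sharp. This replaces the approximation of the pressure by hyperbolic subsets.

\begin{proposition}\label{full}
We have $\cA=\{(q,h)\in\bR^2\colon h\le H(q)\}$.
\end{proposition}

\begin{proof}
Let $\mu\in\cM$ be ergodic and put $q=\chi(\mu)$. We claim that $(q,h_\mu)\in\cA$. By (E1) and Birkhoff's theorem, $\mu(\cL(q))=1$. If $h_\mu=0$, the claim follows from Proposition~\ref{occur}. If $h_\mu>0$, then $q>0$ by (E2). Suppose that $(q,sq)\notin\cA$ for some $0\le s<h_\mu/q$. Then Lemmas~\ref{reduce} and~\ref{regular} and Proposition~\ref{cover} give $\dimH\cL(q)\le s$, contrary to (E3). Since $\cA$ is closed, the claim follows.

By Lemma~\ref{convex}, $\cA$ is the region on and below the graph of an upper semicontinuous concave function $\widetilde H\le H$. Ergodic measures suffice in the definition of $P$, so the claim gives $\sup_q(\widetilde H(q)-tq)=P(t)$ for all $t$. Legendre--Fenchel duality now yields $\widetilde H=H$.
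\end{proof}

\subsection{A Cantor set with prescribed exponents}

One construction covers the interior of the spectrum, its endpoints and the irregular points.

\begin{proposition}\label{low}
If $\alpha^-\le\alpha\le\beta\le\alpha^+$, then
\[
\dimH\cL(\alpha,\beta)\ge s:=\min\{F(\alpha),F(\beta)\}.
\]
\end{proposition}

\begin{proof}
Let $q_i=\alpha$ for odd $i$ and $q_i=\beta$ for even $i$, except that a value $0$ is replaced by $\alpha^+/i$. Then $q_i>0$ and
\[
\liminf q_i=\alpha,\qquad\limsup q_i=\beta,\qquad\liminf F(q_i)=s.
\]
By Proposition~\ref{full} there is a family $G_i$ of $(q_i,q_i/i)$-loops, of a common length $n_i$, with $\log\#G_i\ge n_iq_i(F(q_i)-1/i)$. Choose integers $M_i$ successively so that
\begin{equation}\label{fast}
M_in_iq_i\ge i\Big(n_{i+1}+\sum_{j<i}M_jn_j\Big).
\end{equation}
Let $i(1),i(2),\dots$ be the sequence made of $M_1$ ones, then $M_2$ twos, and so on. Put
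\[
K=\Pi\Big(\prod_{k\ge1}G_{i(k)}\Big),\qquad
T_k=\sum_{l\le k}n_{i(l)},\qquad U_k=\sum_{l\le k}n_{i(l)}q_{i(l)}.
\]
By \eqref{fast}, $U_k\to\infty$ and $T_{k+1}-T_k=o(U_k)$. As $q_i\le\alpha^+$, both $T_{k+1}/T_k$ and $U_{k+1}/U_k$ tend to $1$. The ratio $U_k/T_k$ is a weighted mean of the $q_i$, and by \eqref{fast} it equals $q_i+O(1/i)$ at the last $k$ with $i(k)=i$. So its lower and upper limits are $\alpha$ and $\beta$.

\emph{Exponents.} Let $x=\Pi(g_1,g_2,\dots)\in K$. The chain rule gives $\log a_{T_k}(x)=(1+o(1))U_k$. Since $|f'|$ is bounded above, for $T_k\le n\le T_{k+1}$ we have
\[
\log a_{T_{k+1}}(x)-C(T_{k+1}-T_k)\le\log a_n(x)\le\log a_{T_k}(x)+C(T_{k+1}-T_k).
\]
Hence $\frac1n\log a_n(x)=(1+o(1))U_k/T_k$, and $K\subset\cL(\alpha,\beta)$.

\emph{Dimension.} Let $\nu$ be the image under $\Pi$ of the product of the uniform probability measures on the $G_{i(k)}$. By \eqref{quarter}, the set $g_1\circ\dots\circ g_k(D')$ contains the ball about $x$ of radius $r_k=c/a_{T_k}(x)=e^{-(1+o(1))U_k}$. It is disjoint from the other sets of the same level, so
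\[
\nu(B(x,r_k))\le\prod_{l\le k}\frac1{\#G_{i(l)}}\le e^{-(s-o(1))U_k}.
\]
Since $r_k\to0$ and $\log r_{k+1}/\log r_k\to1$, the lower pointwise dimension of $\nu$ is at least $s$ at every point of $K$. The mass distribution principle gives $\dimH K\ge s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
The upper bound in (a) and part (d) are Corollary~\ref{up2}. The lower bound in (a) is Proposition~\ref{low} if $\alpha\ge\alpha^-$, and otherwise $F(\alpha)=-\infty$. The same two cases give $\dimH\cL(0)\ge F(0)$, and the rest of (b) is (a) with $\alpha=\beta$. Part (c) follows from Proposition~\ref{occur} and Lemma~\ref{uniform}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
The formula for $\dimH\cL(\alpha,\beta)$ follows from Corollary~\ref{up1} and Proposition~\ref{low}, and the bounds on $\lchi$ and $\uchi$ from Lemma~\ref{uniform}.

Suppose that $J$ contains a parabolic point. Then $\alpha^-=0$, so $P\ge0$ and $F(0)=\sup F$. If $\chi(\mu)>0$, then $h_\mu\le H(\chi(\mu))\le F(0)\chi(\mu)$. If $\chi(\mu)=0$, then $h_\mu=0$ by (E2). Hence $P(F(0))=0$, and (E4) and Proposition~\ref{low} give
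\[
\dimH J\le F(0)\le\dimH\cL(0)\le\dimH J.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPS} L. Barreira, Ya. Pesin and J. Schmeling, \emph{On a general concept of multifractality: multifractal spectra for dimensions, entropies, and Lyapunov exponents. Multifractal rigidity}, Chaos \textbf{7} (1997), 27--38.

\bibitem{BC} M. Benedicks and L. Carleson, \emph{On iterations of $1-ax^2$ on $(-1,1)$}, Ann. of Math. \textbf{122} (1985), 1--25.

\bibitem{Bes} A. S. Besicovitch, \emph{On the sum of digits of real numbers represented in the dyadic system}, Math. Ann. \textbf{110} (1935), 321--330.

\bibitem{CLP} P. Collet, J. L. Lebowitz and A. Porzio, \emph{The dimension spectrum of some dynamical systems}, J. Statist. Phys. \textbf{47} (1987), 609--644.

\bibitem{DU} M. Denker and M. Urba\'nski, \emph{Hausdorff and conformal measures on Julia sets with a rationally indifferent periodic point}, J. London Math. Soc. (2) \textbf{43} (1991), 107--118.

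\bibitem{GPR} K. Gelfert, F. Przytycki and M. Rams, \emph{On the Lyapunov spectrum for rational maps}, Math. Ann. \textbf{348} (2010), 965--1004; arXiv:0809.3363.

\bibitem{GPR2} K. Gelfert, F. Przytycki and M. Rams, \emph{Lyapunov spectrum for multimodal maps}, Ergodic Theory Dynam. Systems \textbf{36} (2016), 1441--1493; arXiv:1406.4731.

\bibitem{GPRR} K. Gelfert, F. Przytycki, M. Rams and J. Rivera-Letelier, \emph{Lyapunov spectrum for exceptional rational maps}, Ann. Acad. Sci. Fenn. Math. \textbf{38} (2013), 631--656; arXiv:1012.2593.

\bibitem{GR} K. Gelfert and M. Rams, \emph{The Lyapunov spectrum of some parabolic systems}, Ergodic Theory Dynam. Systems \textbf{29} (2009), 919--940.

\bibitem{Lan} O. E. Lanford III, \emph{Entropy and equilibrium states in classical statistical mechanics}, Lecture Notes in Physics \textbf{20}, Springer, 1973, 1--113.

\bibitem{MS} N. Makarov and S. Smirnov, \emph{On ``thermodynamics'' of rational maps I. Negative spectrum}, Comm. Math. Phys. \textbf{211} (2000), 705--743.

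\bibitem{Man} R. Ma\~n\'e, \emph{The Hausdorff dimension of invariant probabilities of rational maps}, Lecture Notes in Math. \textbf{1331}, Springer, 1988, 86--117.

\bibitem{Mil} J. Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Princeton University Press, 2006.

\bibitem{Prz93} F. Przytycki, \emph{Lyapunov characteristic exponents are nonnegative}, Proc. Amer. Math. Soc. \textbf{119} (1993), 309--317.

\bibitem{Prz99} F. Przytycki, \emph{Conical limit set and Poincar\'e exponent for iterations of rational functions}, Trans. Amer. Math. Soc. \textbf{351} (1999), 2081--2099.

\bibitem{Prz18} F. Przytycki, \emph{Thermodynamic formalism methods in one-dimensional real and complex dynamics}, Proceedings of the ICM 2018; arXiv:1806.06186.

\bibitem{PRS03} F. Przytycki, J. Rivera-Letelier and S. Smirnov, \emph{Equivalence and topological invariance of conditions for non-uniform hyperbolicity in the iteration of rational maps}, Invent. Math. \textbf{151} (2003), 29--63.

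\bibitem{PRS04} F. Przytycki, J. Rivera-Letelier and S. Smirnov, \emph{Equality of pressures for rational functions}, Ergodic Theory Dynam. Systems \textbf{24} (2004), 891--914.

\bibitem{Rue} D. Ruelle, \emph{An inequality for the entropy of differentiable maps}, Bol. Soc. Brasil. Mat. \textbf{9} (1978), 83--87.

\bibitem{Wei} H. Weiss, \emph{The Lyapunov spectrum for conformal expanding maps and Axiom-A surface diffeomorphisms}, J. Statist. Phys. \textbf{95} (1999), 615--632.

\end{thebibliography}

\end{document}
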